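\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.2in},centering]{geometry}
\usepackage[comma,numbers,square,sort&compress]{natbib}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}

\begin{document}

\title{Nonlinear stability in a modified Burgers equation via two heat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sources are defects that emit wave trains, and a localized perturbation of a source creates phase fronts that travel outward. Beck, Nguyen, Sandstede, and Zumbrun modelled this effect by a modified Burgers equation and proved nonlinear stability by a pointwise iteration. We give a short and elementary proof of their theorem. After the Cole--Hopf transformation and the subtraction of one explicit solution, what remains is exactly the sum of two localized heat flows that move in opposite directions. The proof also shows that the modulation parameter can be taken constant, and it yields the optimal decay rate $t^{-1/2}$, which the original paper left open.
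\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper concerns small localized solutions of the equation
\begin{equation}\label{e:model}
\phi_t+c\tanh\left(\frac{cx}{2}\right)\phi_x=\phi_{xx}+\phi_x^2,\qquad x\in\R,\quad t>0,
\end{equation}
where $c>0$ is fixed. The advection term carries disturbances away from the origin on both sides. Throughout, a solution is a function that is classical for $t>0$, continuous up to $t=0$, and bounded on compact time intervals.

Beck, Nguyen, Sandstede, and Zumbrun \cite{BNSZ1} proposed (\ref{e:model}) as a model for the phase of a perturbed source in a reaction-diffusion system. A source is a time-periodic interface between two wave trains whose group velocities point away from it \cite{SS}, and slow phase modulations of a wave train obey an integrated Burgers equation \cite{DSSS}. The difficulty is that localized data do not stay localized: they generate a plateau whose edges move with speeds $\pm c$. In \cite{BNSZ1}, the height of this plateau is modulated in time, and the resulting coupled integral equations for the height and the remainder are controlled by a nonlinear iteration based on pointwise Green's function bounds. The same authors later extended this strategy to sources of the complex Ginzburg--Landau equation \cite{BNSZ2} and of general reaction-diffusion systems \cite{BNSZ3}.

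The Cole--Hopf transformation \cite{Cole,Hopf} shows that $\phi$ satisfies (\ref{e:model}) if and only if $u=\rme^\phi-1$ satisfies the linear equation
\begin{equation}\label{e:lin}
u_t=u_{xx}-c\tanh\left(\frac{cx}{2}\right)u_x.
\end{equation}
We denote the heat kernel and the adjoint eigenfunction of (\ref{e:lin}) by
\[
K_t(x):=\frac{1}{\sqrt{4\pi t}}\,\rme^{-\frac{x^2}{4t}},\qquad \psi(x):=\sech^2\left(\frac{cx}{2}\right).
\]
The plateau of \cite{BNSZ1} is $\phi^*(x,t,p):=\log(1+p\B(x,t))$, where
\begin{equation}\label{e:B}
\B(x,t):=\frac12K_\tau(x-c\tau)+\frac12K_\tau(x+c\tau)+\frac c4\int_{x-c\tau}^{x+c\tau}K_\tau(y)\rmd y,\qquad \tau:=t+1.
\end{equation}
This is the function written there as $\mathcal{G}(x,0,t+1)$, with the two error functions combined into one integral. Given $M>0$, we measure initial data and remainders by
\[
\|g\|:=\sup_{x\in\R}\rme^{x^2/M}|g(x)|,\qquad
\theta(x,t):=\frac{1}{(1+t)^{1/2}}\left(\rme^{-\frac{(x+ct)^2}{M(t+1)}}+\rme^{-\frac{(x-ct)^2}{M(t+1)}}\right).
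\]
We shall prove the following theorem.

\begin{Theorem}\label{t:main}
Fix $M>4$. There are $\epsilon_0,C_0>0$ such that, for each $\phi_0\in C^1$ with bounded derivative and $\|\phi_0\|\leq\epsilon_0$, equation (\ref{e:model}) has a unique solution with $\phi(\cdot,0)=\phi_0$. This solution is global and has the form
\[
\phi(x,t)=\phi^*(x,t,p_\infty)+v(x,t),\qquad p_\infty:=\int_\R\psi(x)\left(\rme^{\phi_0(x)}-1\right)\rmd x,
\]
where $|p_\infty|\leq C_0\|\phi_0\|$ and, for all $x\in\R$ and $t\geq0$,
\begin{equation}\label{e:v}
|v|+\sqrt t\,|v_x|\leq C_0\|\phi_0\|\,\theta,\qquad |v_x|\leq C_0\left(\|\phi_0\|+\|\phi_0'\|\right)\theta.
\end{equation}
In particular, $\|v(\cdot,t)\|_{L^r}\to0$ as $t\to\infty$ for every $r>1$, and if $\epsilon:=\|\phi_0\|+\|\phi_0'\|\leq\epsilon_0$, then
\begin{equation}\label{e:final}
|v(x,t)|\leq\epsilon C_0\,\theta(x,t),\qquad |v_x(x,t)|\leq\frac{2\epsilon C_0}{(1+t)^{1/2}}\,\theta(x,t).
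\end{equation}
\end{Theorem}

For comparison, \cite[Theorem~1]{BNSZ1} fixes $\gamma\in(0,\frac12)$ and asserts, for some $M=M_0$, a global decomposition $\phi=\phi^*(x,t,p(t))+v$ with $|p_\infty|\leq C_0$ and $|p(t)-p_\infty|\leq\epsilon C_0\rme^{-\eta_0t}$, the bounds (\ref{e:final}) with an additional factor $(1+t)^{1/2-\gamma}$ on the right, and decay in $L^r$ for $r>\frac{1}{2\gamma}$. All of this follows from Theorem~\ref{t:main} with $p(t)\equiv p_\infty$ and any $M_0>4$. We also obtain the endpoint $\gamma=\frac12$, which answers a question raised after that theorem. The appendix shows that this rate is optimal and that the normalization of $p(0)$ used in \cite{BNSZ1} can be imposed as well.

One point of notation needs care. The size of the data is written in \cite{BNSZ1} as $\epsilon=\|\rme^{x^2/M_0}\phi_0\|_{C^1}$, which we read as the weighted norm $\|\phi_0\|+\|\phi_0'\|$. If the weight is differentiated too, then the asserted bound for $v_x$ is false at $t=0$ (see the appendix). Theorem~\ref{t:main} covers this reading apart from that initial layer. Indeed, we then have $\|\phi_0\|\leq\epsilon$ for $M=M_0$, so that (\ref{e:v}) gives the asserted bounds for $v$ when $t\geq0$ and for $v_x$ when $t\geq1$. Moreover, since $|\phi_0'|\leq\epsilon(1+2|x|/M_0)\rme^{-x^2/M_0}$, both bounds hold for all $t\geq0$ if $M_0$ is replaced in the conclusion by any larger number.

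Our proof rests on the observation that a localized solution of (\ref{e:lin}) with zero mean against $\psi$ is exactly the sum of two localized heat flows that travel with speeds $\pm c$. Subtracting $p_\infty\B$ from $\rme^\phi-1$ makes this mean vanish. The plateau is thereby removed once and for all at $t=0$, and the decay estimates reduce to a single convolution of two Gaussians. We need no modulation equation, Duhamel formula, or continuation argument, and we never use the Green's function of (\ref{e:lin}).

The ingredients have clear precedents. The Cole--Hopf reduction appears in \cite[\S1]{BNSZ1}, where it is used to obtain convergence at each fixed $x$ and is then deliberately set aside in favour of a method that can be generalized. The weights $1/(1+\rme^{\mp cx})$ in our splitting occur in the explicit Green's function given there, and the splitting can be viewed as a rearrangement of that formula. It is also related to the classical fact that the diffusion with hyperbolic tangent drift has a mixture of two moving Gaussians as its transition density; see \cite{Benes,BL}. A decomposition into two constant-coefficient far-field components and a near-field component was used for viscous shocks in \cite{BW}. Our argument exploits the exact form of (\ref{e:model}), and it does not replace the methods of \cite{BNSZ1,BNSZ2,BNSZ3} for systems.

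The complete proof of Theorem~\ref{t:main} is given in \S\ref{s:proof} and is independent of the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorem}\label{s:proof}

We first deduce the theorem from two statements about the linear equation and then prove these statements. The letter $C$ stands for constants that depend only on $c$ and $M>4$.

\subsection{Reduction to the linear equation}

\begin{Lemma}\label{l:B}
The function $\B$ is a bounded solution of (\ref{e:lin}) that satisfies
\[
\int_\R\psi(x)\B(x,t)\rmd x=1,\qquad |\B_x|\leq C\theta,\qquad \|\B(\cdot,0)\|+\|\B_x(\cdot,0)\|\leq C.
\]
\end{Lemma}

\begin{Proposition}\label{p:lin}
Suppose that $f\in C^1$ has bounded derivative, $\|f\|<\infty$, and $\int_\R\psi f\rmd x=0$. Then (\ref{e:lin}) has a solution $w$ with $w(\cdot,0)=f$ and
\begin{equation}\label{e:w}
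|w|+\sqrt t\,|w_x|\leq C\|f\|\,\theta,\qquad |w_x|\leq C\|f'\|\,\theta.
\end{equation}
\end{Proposition}

Let $\phi_0$ be as in Theorem~\ref{t:main} with $\epsilon_0\leq1$, write $p=p_\infty$, and set
\[
f:=\rme^{\phi_0}-1-p\B(\cdot,0).
\]
The definition of $p$ and Lemma~\ref{l:B} give
\begin{equation}\label{e:f}
\int_\R\psi f\rmd x=0,\qquad |p|+\|f\|\leq C\|\phi_0\|,\qquad \|f'\|\leq C\left(\|\phi_0\|+\|\phi_0'\|\right).
\end{equation}
Let $w$ be the solution provided by Proposition~\ref{p:lin}. If $\epsilon_0$ is small, then $|p\B|\leq\frac14$ and $|w|\leq\frac14$ everywhere. Since $p\B+w$ satisfies (\ref{e:lin}) and equals $\rme^{\phi_0}-1$ at $t=0$, the function
\[
\phi:=\log(1+p\B+w)
\]
is a global solution of (\ref{e:model}) with initial value $\phi_0$.

If $\tilde\phi$ is another such solution on $[0,T]$, then $\rme^{\phi}-\rme^{\tilde\phi}$ is a bounded solution of (\ref{e:lin}) with zero initial value. As $x^2+2t$ is a supersolution of (\ref{e:lin}), the maximum principle on large rectangles gives $|\rme^{\phi}-\rme^{\tilde\phi}|\leq\delta(x^2+2t)$ for every $\delta>0$. Hence $\tilde\phi=\phi$.

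\subsection{Estimates for the remainder}

The remainder $v=\phi-\phi^*(\cdot,\cdot,p)$ and its derivative are given by
\[
v=\log\left(1+\frac{w}{1+p\B}\right),\qquad
v_x=\frac{1}{1+p\B+w}\left(w_x-\frac{p\B_x\,w}{1+p\B}\right).
\]
All denominators are at least $\frac12$, and $|\B_x|\leq C(1+t)^{-1/2}$ by Lemma~\ref{l:B}. Therefore
\[
|v|\leq2|w|,\qquad |v_x|\leq2|w_x|+C(1+t)^{-1/2}|w|,
\]
and (\ref{e:v}) follows from (\ref{e:w}) and (\ref{e:f}). The bounds (\ref{e:final}) follow from (\ref{e:v}) because $(1+t)^{1/2}\leq1+\sqrt t$, and the decay in $L^r$ follows from $\|\theta(\cdot,t)\|_{L^r}\leq C(1+t)^{-\frac12+\frac1{2r}}$. This proves Theorem~\ref{t:main}, given Lemma~\ref{l:B} and Proposition~\ref{p:lin}.

\subsection{Proofs of Lemma~\ref{l:B} and Proposition~\ref{p:lin}}

Both proofs use the same splitting. Suppose that $u^+$ and $u^-$ satisfy
\begin{equation}\label{e:split}
u^\pm_t=u^\pm_{xx}\mp cu^\pm_x,\qquad u^+_x=\rme^{cx}u^-_x.
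\end{equation}
Then \emph{$u=u^++u^-$ satisfies (\ref{e:lin})}, because
\[
u_{xx}-u_t=c\,(u^+_x-u^-_x)=c\,\frac{\rme^{cx}-1}{\rme^{cx}+1}\,u_x=c\tanh\left(\frac{cx}{2}\right)u_x.
\]
We shall also use the function $\sigma(x):=1/(1+\rme^{-cx})$, for which $\sigma'=\frac c4\psi$ and $1-\sigma=\rme^{-cx}\sigma$, and two elementary properties of the heat kernel:
\begin{align}
K_t(x-ct)&=\rme^{cx}K_t(x+ct),\label{e:tilt}\\
K_t+\sqrt t\,|K_t'|&\leq CK_{Mt/4}.\label{e:kernel}
\end{align}
The first follows by expanding the squares. The second is the inequality $(1+|z|)\rme^{-z^2}\leq C\rme^{-4z^2/M}$ with $z=x/\sqrt{4t}$, which holds since $M>4$.

\begin{proof}[\textbf{Proof of Lemma~\ref{l:B}}]
By (\ref{e:B}), we have $\B=\B^++\B^-$ with the bounded functions
\[
\B^\pm(x,t):=\frac12K_\tau(x\mp c\tau)\mp\frac c4\int_{-\infty}^{x\mp c\tau}K_\tau(y)\rmd y,\qquad\tau=t+1.
\]
They are solutions of the heat equation evaluated at $x\mp c\tau$, so they satisfy the first equation in (\ref{e:split}). Furthermore,
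\begin{equation}\label{e:Bx}
\B^\pm_x=\left(\frac12K_\tau'\mp\frac c4K_\tau\right)(x\mp c\tau)=-\frac{x}{4\tau}K_\tau(x\mp c\tau),
\end{equation}
and (\ref{e:tilt}) yields the second equation in (\ref{e:split}). Thus $\B$ satisfies (\ref{e:lin}). We also see that $\sigma\B_x=\B_x^+$. Since $\B$ vanishes at $x=\pm\infty$, we obtain
\[
\frac c4\int_\R\psi\B\rmd x=-\int_\R\sigma\B_x\rmd x=\B^+(-\infty,t)-\B^+(\infty,t)=\frac c4.
\]
Next, the first expression in (\ref{e:Bx}) gives $|\B_x^\pm|\leq C\tau^{-1/2}(1+|z|)\rme^{-z^2}$ with $z=(x\mp c\tau)/\sqrt{4\tau}$. As $z$ differs from $(x\mp ct)/\sqrt{4\tau}$ by at most $c/2$, and $M>4$, we conclude that $|\B_x|\leq C\theta$. At $t=0$, this says that $\|\B_x(\cdot,0)\|\leq C$, and therefore $|\B(x,0)|\leq C\int_{|x|}^\infty\rme^{-y^2/M}\rmd y\leq C\rme^{-x^2/M}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:lin}}]
We split $f=f^++f^-$ by setting
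\[
f^+:=\sigma f-F,\qquad f^-:=(1-\sigma)f+F,\qquad
F(x):=\int_{-\infty}^x\sigma'f\rmd y=-\int_x^\infty\sigma'f\rmd y.
\]
The two expressions for $F$ agree because $\int_\R\psi f\rmd x=0$. Using the first for $x\leq0$ and the second for $x\geq0$, we find that $\|F\|\leq\|f\|\int_\R\sigma'\rmd y=\|f\|$. Moreover, $(f^+)'=\sigma f'$ and $(f^-)'=(1-\sigma)f'$. Hence
\begin{equation}\label{e:fpm}
\|f^\pm\|\leq2\|f\|,\qquad\|(f^\pm)'\|\leq\|f'\|,\qquad(f^+)'=\rme^{cx}(f^-)'.
\end{equation}
The functions
\[
w^\pm(x,t):=(K_t*f^\pm)(x\mp ct)
\]
have initial values $f^\pm$ and satisfy the first equation in (\ref{e:split}). They satisfy the second as well, since (\ref{e:tilt}) and (\ref{e:fpm}) give
\[
w^+_x=\int_\R K_t(x-y-ct)\,(f^+)'(y)\rmd y=\int_\R\rme^{c(x-y)}K_t(x-y+ct)\,\rme^{cy}(f^-)'(y)\rmd y=\rme^{cx}w^-_x.
\]
Thus $w:=w^++w^-$ is a solution of (\ref{e:lin}) with initial value $f$.

Finally, any function $g$ satisfies $|g|\leq\sqrt{\pi M}\,\|g\|K_{M/4}$. By (\ref{e:kernel}) and the semigroup property $K_{Mt/4}*K_{M/4}=K_{M(t+1)/4}$, we therefore have
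\[
|(K_t*g)(x)|+\sqrt t\,|(K_t'*g)(x)|\leq\frac{C\|g\|}{(1+t)^{1/2}}\,\rme^{-\frac{x^2}{M(t+1)}}.
\]
In view of (\ref{e:fpm}), the choice $g=f^\pm$ gives the first bound in (\ref{e:w}), and the choice $g=(f^\pm)'$ gives the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix
\section{Normalization and sharpness}

Here we justify the three side remarks made after Theorem~\ref{t:main}.

\paragraph{Normalization.}
In \cite{BNSZ1}, the value $p(0)$ is selected by the condition
\begin{equation}\label{e:norm}
\int_\R\psi(x)\left[\phi(x,t)-\phi^*(x,t,p(t))\right]\rmd x=0
\end{equation}
at $t=0$. We can impose (\ref{e:norm}) for all $t\geq0$ without losing (\ref{e:final}). We claim that
\begin{equation}\label{e:aux}
\int_\R\psi\theta\rmd x\leq C(1+t)^{-1/2}\rme^{-c^2t/M},\qquad 0<\B\leq C(1+t)^{1/2}\rme^{c^2t/M}\theta.
\end{equation}
The first bound follows from $\psi\leq4\rme^{-c|x|}$ and $(x\pm ct)^2/(t+1)\geq c^2(t-1)-2c|x|$. The second holds for $|x|\leq ct$ because $(1+t)^{1/2}\theta\geq\rme^{-c^2t/M}$ there, and it follows for $|x|\geq ct$ by integrating $|\B_x|\leq C\theta$ from $|x|$ to $\infty$.

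By Lemma~\ref{l:B}, the map $q\mapsto\int_\R\psi\phi^*(x,t,q)\rmd x$ has derivative at least $\frac23$ on the interval $|q|\sup\B\leq\frac12$. Hence, for small $\epsilon$, equation (\ref{e:norm}) has a unique solution $p(t)$ in this interval, and
\[
|p(t)-p_\infty|\leq\frac32\left|\int_\R\psi v\rmd x\right|\leq C\epsilon(1+t)^{-1/2}\rme^{-c^2t/M}.
\]
Replacing $p_\infty$ by $p(t)$ changes $v$ by at most $2|p(t)-p_\infty|\B\leq C\epsilon\theta$ and changes $v_x$ by at most $4|p(t)-p_\infty||\B_x|\leq C\epsilon(1+t)^{-1/2}\theta$. Thus (\ref{e:final}) persists with a larger constant.

\paragraph{Optimality of the rate.}
Let $\phi_0=\log(1+f)$, where $f\not\equiv0$ is small, smooth, odd, compactly supported, and nonnegative for $x>0$. Then $p_\infty=0$ and $\phi=\log(1+w)$, and the formula for $w$ shows that $\sqrt{4\pi t}\,\phi(\pm ct,t)\to\int_\R f^\pm\rmd x$ as $t\to\infty$. Since $(f^+-f^-)'=\tanh(cx/2)f'$, two integrations by parts give
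\[
\int_\R(f^+-f^-)\rmd x=\int_\R\left(x\tanh\frac{cx}{2}\right)'f\rmd x>0.
\]
The function $\phi^*$ is even in $x$. Hence $\liminf_{t\to\infty}\sqrt t\,\|\phi(\cdot,t)-\phi^*(\cdot,t,p(t))\|_{L^\infty}>0$ for every choice of $p(t)$.

\paragraph{The norm of the data.}
Let $\phi_0=\epsilon\rme^{-x^2/M_0}$, so that $\rme^{x^2/M_0}\phi_0$ is the constant $\epsilon$. If $M_0>4$, then (\ref{e:Bx}) shows that $\phi^*_x(x,0,p(0))=o(\rme^{-x^2/M_0})$ as $x\to\infty$, whatever $p(0)$ is. If $M_0\leq4$, then the bound $|v(x,0)|\leq C\rme^{-x^2/M_0}$ forces $p(0)=0$, because $\B(x,0)\geq\frac12K_1(x-c)$. In either case, $\rme^{x^2/M_0}|v_x(x,0)|$ grows like $2\epsilon x/M_0$. A bound for $v_x$ at $t=0$ with the same $M_0$ therefore requires the weight to be placed on $\phi_0'$ itself, as in (\ref{e:final}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
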